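\documentclass[10pt]{article}
\usepackage{amsmath, amssymb, amsthm, mathrsfs}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem*{mthm}{Main Theorem}

\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\solv}{\mathrm{solv}}
\newcommand{\hgt}{\mathrm{ht}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\ul}[1]{\underline{#1}}
\newcommand{\orho}{\ol{\rho}}
\newcommand{\Ff}{\mathbb{F}}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Ll}{\mathbb{L}}

\begin{document}

\title{A short proof of the group theoretical independence\\
of $\ell$-adic Galois representations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\parindent0em
\parskip0.8em
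\maketitle

\begin{abstract}
Consider the Galois action on the $\ell$-adic cohomology of a smooth projective variety over a
finitely generated field $K$ of characteristic zero. By a theorem of Petersen, the images for
distinct primes $\ell$ share no finite simple quotient once $K$ is replaced by $k_{\ab}F$, for
suitable finite Galois extensions $k/\Qq$ and $F/K$. We give a short proof of this theorem and of
its refinement for $k_{\ab}^\dagger F$. The reductive envelopes of Serre, Wintenberger and Hui, the
theorem of Larsen and Pink, and Artin's theorem on orders of simple groups are all replaced by one
proposition on finite linear groups, which we prove by polynomial interpolation.
\end{abstract}

\section*{Introduction}

A family $(\rho_\ell)_{\ell\in\Ll}$ of continuous homomorphisms from a profinite group $G$ to
profinite groups is {\em group theoretically independent} if each finite simple group is a quotient
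of at most one of the images $\rho_\ell(G)$. In that case $G$ maps onto $\prod_\ell\rho_\ell(G)$
(cf.\ \cite[Lemme 2]{serre}), which is Serre's notion of {\em independence}. For the action of
$\Gal(K)$ on the $\ell$-adic cohomology of a variety, with $\ell\ne\mathrm{char}(K)$, a finite
extension of $K$ suffices to achieve
\begin{itemize}
\item[(I1)] independence, if $K$ is finitely generated over $\Qq$ (cf.\ \cite{serre}, \cite{gp});
\item[(I2)] group theoretical independence, if $K$ is finitely generated over an algebraically
closed field (cf.\ \cite{bgp}, \cite{ct}).
\end{itemize}
Petersen showed that in case (I1) the stronger property can fail even after all roots of unity have
been adjoined (cf.\ \cite[Appendix A]{petersen}), and that it does hold over a larger abelian
extension. Our purpose is to give a simpler proof of the latter result.

\begin{mthm}[Petersen \cite{petersen}; cf.\ Corollary \ref{indep}]
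Suppose that $X$ is a smooth projective variety over a finitely generated extension $K$ of $\Qq$.
Fix $q\ge0$ and write $\rho_\ell$ for the action of $\Gal(K)$ on $H^q(X_{\ol K},\Qq_\ell)$. For
suitable finite Galois extensions $k/\Qq$ and $F/K$, both families
\[
(\rho_\ell|\Gal(k_{\ab}F))_{\ell\in\Ll}\qquad\text{and}\qquad
(\rho_\ell|\Gal(k_{\ab}^\dagger F))_{\ell\in\Ll}
\]
are group theoretically independent. Here $k_{\ab}^\dagger$ is the compositum of the fields
$k_{\ab}^{(\ell)}$, and $k_{\ab}^{(\ell)}$ is the largest abelian extension of $k$ that has degree
prime to $\ell$ and is unramified outside $\ell$.
\end{mthm}

The only earlier proof we know is the one in \cite{petersen}. Its central input is the theorem of
Serre, Wintenberger \cite[Thm.\ 4]{wintenberger} and Hui \cite{hui} which, over a suitable number
field, approximates the whole mod-$\ell$ monodromy group by a connected reductive group. That
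theorem rests on Nori's theory \cite{nori} and on a rigidity property of inertial tori. The simple
quotients are then identified by the theorem of Larsen and Pink \cite{lp} and told apart by Artin's
theorem on the orders of simple groups of Lie type (cf.\ \cite[Thm.\ 5]{serre}).

We use none of these results. Let $G_\ell$ be the semisimplified mod-$\ell$ monodromy group, and let
$N_\ell$ be its normal subgroup generated by the unipotent elements and the inertia groups above
$\ell$. The simplification comes from attaching an algebraic group only to $N_\ell$, for which
connectedness is automatic. There are three steps. (1) The generators of $N_\ell$ are values of
polynomial matrices of bounded degree, so interpolation shows that $N_\ell$ has bounded index in the
point group of a connected group. (2) A Borel subgroup of this group shows both that $N_\ell$ is
abelian modulo $G_\ell^+$ and that a simple quotient of $G_\ell^+$ determines $\ell$. (3) The
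quotients $G_\ell/N_\ell$ are unramified, and one finite extension kills them all. The number field
case needs no separate treatment.

Three theorems from arithmetic geometry remain as inputs: uniform potential semistability, the bound
on tame inertia weights, and the finiteness theorem of Katz and Lang. All three are also used in
\cite{petersen}, and they are stated in Section \ref{monSec}. Everything else we quote is classical.
The origins of the individual ideas are recorded at the end of the paper.

\begin{center}{\bf Notation}\end{center}
The set of primes is $\Ll$. For a field $K$ we write $\Gal(K)=\Gal(\ol K/K)$, and $K_{\ab}$ and
$K_{\solv}$ are the maximal abelian and prosolvable extensions of $K$ in $\ol K$. We take
$\ol\Qq\subset\ol K$. For $G\subset\GL_n(\Ff_\ell)$ we let $G^+$ be the subgroup generated by the
elements of $\ell$-power order. It is normal, of index prime to $\ell$. A {\em section} of a group
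is a quotient of a subgroup. Algebraic groups are smooth and affine.

\section{Preliminaries on finite linear groups}\label{gtSec}

We use two standard facts about a connected algebraic group $\ul G$ of dimension $d$ over
$\Ff_\ell$. They follow from Lang's theorem, the Bruhat decomposition and the order formula
(cf.\ \cite[Chapters 21--24]{mt}; the inequality is recorded in \cite[Lemma 3.5]{nori}).
\begin{itemize}
\item[(G1)] We have $|\ul G(\Ff_\ell)|\le(\ell+1)^d$. If $\ul G$ is unipotent, then
$|\ul G(\Ff_\ell)|=\ell^d$.
\item[(G2)] If $\ul G$ is reductive, it has a Borel subgroup $\ul T\,\ul U$ whose maximal torus
$\ul T$ and unipotent radical $\ul U$ are defined over $\Ff_\ell$. The group $\ul U(\Ff_\ell)$ is an
$\ell$-Sylow subgroup of $\ul G(\Ff_\ell)$ with normalizer $\ul T(\Ff_\ell)\ul U(\Ff_\ell)$. The
longest element of the Weyl group has a representative in $\ul G(\Ff_\ell)$.
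\end{itemize}
In Section \ref{monSec} we also need Jordan's theorem, in the form of \cite[Thm.\ $3'$]{serre}.
\begin{itemize}
\item[(G3)] There is a constant $J(n)$ such that every section of $\GL_n(\Ff_\ell)$ of order prime
to $\ell$ has an abelian normal subgroup of index at most $J(n)$.
\end{itemize}

\begin{defi}
Let $G$ be a subgroup of $\GL_n(\Ff_\ell)$. A {\em polynomial family in $G$} is an $n\times n$
matrix $f$ over a polynomial ring $\Ff_\ell[x_1,\dots,x_r]$, with $r$ arbitrary, such that
\[
1\in f(\Ff_\ell^r)\cap\GL_n(\Ff_\ell)\subset G.
\]
Its {\em degree} is the largest total degree of an entry. We say that $G$ is {\em generated in
degree $D$} if it is generated by the sets $f(\Ff_\ell^r)\cap\GL_n(\Ff_\ell)$, where $f$ runs
through the polynomial families in $G$ of degree at most $D$.
\end{defi}

For integers $n,D\ge1$ we put $c(n,D)=(3n^4D)^{n^2}$.

\begin{lemm}\label{count}
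Let $\ell>c(n,D)$ and let $G\subset\GL_n(\Ff_\ell)$ be generated in degree $D$. Then
$\ul G(\Ff_\ell)^+\subset G\subset\ul G(\Ff_\ell)$ for some connected algebraic subgroup $\ul G$ of
$\GL_n$ over $\Ff_\ell$.
\end{lemm}

{\em Proof.} For a polynomial family $f$ in $G$, let $Z_f$ be the Zariski closure in
$\GL_n(\ol\Ff_\ell)$ of the set of invertible values of $f$ on $\ol\Ff_\ell^{\,r}$. It is
irreducible, is defined over $\Ff_\ell$ and contains $1$. The product $fg$ of two polynomial
families in $G$, written in disjoint sets of variables, is again one, and
$Z_f\subset Z_fZ_g\subset Z_{fg}$. So either $Z_{fg}=Z_f$ or $\dim Z_{fg}>\dim Z_f$.

Start with $f=1$ and multiply on the right by families of degree at most $D$ for as long as the
dimension can be increased. After at most $n^2$ steps we reach a family $f$ of degree at most $n^2D$
such that $Z_fZ_g\subset Z_f$ for every family $g$ of degree at most $D$. As $f$ is a product of such
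families, $Z_fZ_f\subset Z_f$. For $z\in Z_f$ the closed subset $zZ_f$ of $Z_f$ has full dimension,
so it equals $Z_f$ and $z^{-1}\in Z_f$. Thus $\ul G=Z_f$ is a connected algebraic group over
$\Ff_\ell$. It contains all the $Z_g$, and hence it contains $G$.

Let $d=\dim\ul G\le n^2$. Then $f$ has $d$ algebraically independent entries $f_1,\dots,f_d$. Put
$b=\lfloor(\ell-1)/(n^4D)\rfloor\ge1$. We claim that
\[
|G|\ge b^d .
\]
The polynomials over $\Ff_\ell$ in $d$ variables, of degree less than $b$ in each variable, form a
space of dimension $b^d$. If $|G|<b^d$, then some non-zero $P$ in this space vanishes at the
$d$ chosen entries of every matrix in $G$. The polynomial $\det(f)\,P(f_1,\dots,f_d)$ is then
non-zero and vanishes on all of $\Ff_\ell^r$. This is impossible, because its degree is at most
$n^2D\,(n+d(b-1))\le n^4Db<\ell$.

Since $\ell+1\le3n^4Db$, the claim and (G1) give $[\ul G(\Ff_\ell):G]\le(3n^4D)^d<\ell$. An element
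of $\ul G(\Ff_\ell)$ of $\ell$-power order therefore acts trivially on the set $\ul G(\Ff_\ell)/G$,
and so it lies in $G$.\hfill$\Box$

\begin{prop}\label{groups}
Let $\ell>c(n,D)$. Suppose that $G\subset\GL_n(\Ff_\ell)$ is generated in degree $D$ and has no
non-trivial normal $\ell$-subgroup.
\begin{enumerate}
\item[(a)] The group $G/G^+$ is abelian.
\item[(b)] A non-trivial quotient of $G^+$ is not abelian, and it is not a section of $\GL_n(\Ff_p)$
for any prime $p\ne\ell$.
\end{enumerate}
\end{prop}

{\em Proof.} Take $\ul G$ as in Lemma \ref{count}, so that $G^+=\ul G(\Ff_\ell)^+$. The
$\Ff_\ell$-points of the unipotent radical of $\ul G$ form a normal $\ell$-subgroup of $G$. Hence
$\ul G$ is reductive by (G1). Choose $\ul T$ and $\ul U$ as in (G2) and put $U=\ul U(\Ff_\ell)$. The
Frattini argument gives $\ul G(\Ff_\ell)=\ul T(\Ff_\ell)\,G^+$. So $\ul G(\Ff_\ell)/G^+$ is abelian,
which proves (a).

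For (b), let $\lambda:\mathbb{G}_m\to\ul T$ be the sum of the positive coroots. It is defined over
$\Ff_\ell$, because Frobenius permutes these coroots. A representative $w\in\ul G(\Ff_\ell)$ of the
longest Weyl element conjugates $\lambda$ to its inverse. For a generator $a$ of $\Ff_\ell^\times$
the element
\[
t=\lambda(a)^2=\lambda(a)\,w\,\lambda(a)^{-1}w^{-1}
\]
is thus a commutator in $\ul G(\Ff_\ell)$. It lies in $G^+$ and normalizes $U$. Put $z=t^{n!}$. For a
positive root $\alpha$ we have $\langle\alpha,\lambda\rangle=2\,\hgt(\alpha)$, so
$\alpha(z)=a^{4\,n!\,\hgt(\alpha)}$. The height $\hgt(\alpha)$ is at most the number of positive
roots, hence at most $n^2/2$. As $2n^2\,n!<c(n,D)\le\ell-1$, we get $\alpha(z)\ne1$. Every element of
$\ul U(\ol\Ff_\ell)$ is uniquely an ordered product of elements of the positive root groups, so $z$
commutes with no element of $U$ other than $1$. Consequently the map
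\begin{equation}\label{bij}
U\to U,\qquad u\mapsto u^{-1}zuz^{-1}
\end{equation}
is injective, and therefore surjective.

Let $Q\neq1$ be a quotient of $G^+$, and denote images in $Q$ by a bar. The conjugates of $\ol U$
generate $Q$, so $\ol U\ne1$. The surjectivity of (\ref{bij}) now shows that
\begin{equation}\label{star}
\ol t\text{ normalizes the $\ell$-group }\ol U,\text{ but }\ol t^{\,n!}
\text{ does not centralize it.}
\end{equation}
In particular $Q$ is not abelian.

Assume that $Q=H/N$ with $H\subset\GL_n(\Ff_p)$ and $p\ne\ell$. Let $V$ be an $\ell$-Sylow subgroup
of the preimage of $\ol U$ in $H$. This preimage is $VN$, so its $\ell$-Sylow subgroups are conjugate
under $N$. Hence $\ol t$ has a lift $h\in H$ normalizing $V$. The irreducible representations of $V$
over $\ol\Ff_p$ have $\ell$-power degree, and $\ell>n$. So $\ol\Ff_p^{\,n}$ is the direct sum of the
simultaneous eigenspaces of $V$. There are at most $n$ of these and $h$ permutes them. Thus $h^{n!}$
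preserves each of them and centralizes $V$. This contradicts (\ref{star}).\hfill$\Box$

\section{The mod-$\ell$ monodromy groups}\label{monSec}

Let $K$, $X$, $q$ and $\rho_\ell$ be as in the Main Theorem, and let $\orho_\ell$ be the action of
$\Gal(K)$ on $H^q(X_{\ol K},\Ff_\ell)$. Comparison with singular cohomology shows that the dimensions
of these spaces are bounded by some $n\ge1$, and that for almost all $\ell$
\begin{equation}\label{free}
H^q(X_{\ol K},\Zz_\ell)\text{ is torsion free, with reduction }H^q(X_{\ol K},\Ff_\ell).
\end{equation}
Let $\sigma_\ell:\Gal(K)\to\GL_n(\Ff_\ell)$ be the semisimplification of the dual of $\orho_\ell$,
with trivial summands added to make the dimension $n$. Its image $G_\ell$ has no non-trivial normal
$\ell$-subgroup. The kernel of $\sigma_\ell$ acts unipotently on $H^q(X_{\ol K},\Ff_\ell)$, and the
reduction of the lattice $H^q(X_{\ol K},\Zz_\ell)/\text{torsion}$ is a subquotient of this space.
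Hence
\begin{equation}\label{prol}
\rho_\ell(\ker\sigma_\ell)\text{ and }\orho_\ell(\ker\sigma_\ell)
\text{ are pro-$\ell$ groups for every }\ell\in\Ll.
\end{equation}

Spread $X$ out to a smooth projective morphism $\mathscr X\to S$, where $S$ is a smooth connected
$\Qq$-variety with function field $K$. By smooth and proper base change, every $\sigma_\ell$ factors
through the quotient $\Pi=\pi_1(S)$ of $\Gal(K)$. Put $\Delta=\ker(\Pi\to\Gal(\Qq))$. Choose a point
of $S$ with values in a number field $k_0$, and let $Y/k_0$ be the fibre there. The point yields a
closed subgroup $\Gamma\subset\Pi$ which maps isomorphically onto $\Gal(k_0)\subset\Gal(\Qq)$, for a
suitable embedding $k_0\subset\ol\Qq$. We identify $\Gamma$ with $\Gal(k_0)$. As a $\Gamma$-module,
the cohomology of $X_{\ol K}$ is that of $Y_{\ol\Qq}$. The subgroup $\Delta\Gamma$ is open in $\Pi$,
being the preimage of $\Gal(k_0)$.

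For each finite place $v$ of $k_0$ fix an inertia group $I_v\subset\Gamma$. For $v\mid\ell$ let
$\theta_h:I_v\to\Ff_{\ell^h}^\times$ ($h\ge1$) be the fundamental characters. They are surjective
and compatible with the norm maps (cf.\ \cite[\S1]{serre72}). Our arithmetic inputs are the
following.
\begin{itemize}
\item[(A1)] {\em Semistability} (cf.\ \cite[Prop.\ 6.3.2]{berthelot}, \cite[\S3.2]{serre}). After a
finite extension of $k_0$, the group $I_v$ acts unipotently on $H^q(Y_{\ol\Qq},\Qq_\ell)$ for all
$\ell$ and all $v\nmid\ell$. We fix $k_0$ with this property.
\item[(A2)] {\em Tame inertia weights} (cf.\ \cite[Thm.\ 1.2]{caruso}). Suppose that $v\mid\ell$ is
unramified over $\Qq$ and that $Y$ has good reduction at $v$. Then each composition factor of the
dual of the $I_v$-module $H^q(Y_{\ol\Qq},\Ff_\ell)$ is isomorphic to some $\Ff_{\ell^h}$, with $I_v$
acting through a character
\[
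\theta_h^{\,a_0+a_1\ell+\dots+a_{h-1}\ell^{h-1}},\qquad 0\le a_i\le q .
\]
\item[(A3)] {\em Katz--Lang finiteness} (cf.\ \cite[Thm.\ 1]{kl}). If $S'$ is a smooth geometrically
connected variety over a number field $k'$, then $\pi_1(S')^{\ab}\to\Gal(k')^{\ab}$ has finite
kernel. Applied to the finite \'etale covers of $S$, this says that the closed commutator subgroup of
any open subgroup of $\Pi$ contains an open subgroup of $\Delta$.
\end{itemize}
Also, $\Delta$ is topologically finitely generated, since it is the profinite completion of the
fundamental group of a complex variety.

Let $N_\ell$ be the normal subgroup of $G_\ell$ generated by $G_\ell^+$ and the $G_\ell$-conjugates
of the groups $\sigma_\ell(I_v)$ with $v\mid\ell$.

\begin{lemm}\label{inertia}
There is a constant $\ell_0$ such that the following holds for all primes $\ell>\ell_0$.
\begin{enumerate}
\item[(a)] The group $N_\ell/G_\ell^+$ is abelian.
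\item[(b)] A non-trivial quotient of $G_\ell^+$ is not abelian, and it is not a section of
$\GL_n(\Ff_p)$ for any prime $p\ne\ell$.
\item[(c)] We have $\sigma_\ell(I_v)\subset G_\ell^+$ for every finite place $v\nmid\ell$.
\end{enumerate}
\end{lemm}

{\em Proof.} Put $m=n!$ and $D=\max(n,qm)$. Choose $\ell_0\ge c(n,D)$ so large that, for
$\ell>\ell_0$, statement (\ref{free}) holds and (A2) applies to every $v\mid\ell$. Part (c) follows
from (A1) and (\ref{free}).

We have $N_\ell^+=G_\ell^+$. The largest normal $\ell$-subgroup of $N_\ell$ is normal in $G_\ell$,
hence trivial. So (a) and (b) follow from Proposition \ref{groups} once we show that $N_\ell$ is
generated in degree $D$.

If $u\in G_\ell$ has $\ell$-power order, then $(u-1)^n=0$. The powers of $u$ are the values of the
polynomial family $\sum_{i<n}\binom xi(u-1)^i$, whose degree is less than $n$. This accounts for
$G_\ell^+$.

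Let $v\mid\ell$. Then $\sigma_\ell(I_v)=P\rtimes C$, where the image $P$ of wild inertia is an
$\ell$-group and $C$ is cyclic of order prime to $\ell$. Conjugation preserves degrees, so it remains
to write $C$ as the set of invertible values of a polynomial family of degree at most $qm$. Let $W$ be
the direct sum of the composition factors of the $I_v$-module $\Ff_\ell^n$. By Maschke's theorem
$\Ff_\ell^n\cong W$ as $C$-modules. As $P$ acts trivially on $W$, this identifies $C$ with the image
of $I_v$ in $\GL(W)$.

Each summand $\Ff_{\ell^h}$ of $W$ has the form given in (A2), and $h\le n$ divides $m$. Thus
$\theta_h$ is the norm of $\theta_m$. An element of $I_v$ with image $x\in\Ff_{\ell^m}^\times$ under
$\theta_m$ therefore acts on this summand as multiplication by
\[
\prod_{j=0}^{m-1}\bigl(x^{\ell^j}\bigr)^{a_{j\bmod h}} .
\]
This is a product of at most $qm$ factors, each of which is $\Ff_\ell$-linear in $x$. Hence the
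action on $W$ is given by a block diagonal matrix $f(x)$ whose entries are polynomials of degree at
most $qm$ in the coordinates of $x\in\Ff_{\ell^m}\cong\Ff_\ell^m$. The values $f(x)$ with $x\ne0$
make up $C$. Each block of $f(0)$ is zero or the identity, so $f(0)$ is singular or equal to $1$.
Thus $f$ is a family of the required kind.\hfill$\Box$

\begin{lemm}\label{open}
The subgroup $\Pi'=\bigcap_{\ell>\ell_0}\sigma_\ell^{-1}(N_\ell)$ is open in $\Pi$.
\end{lemm}

{\em Proof.} As $\Delta\Gamma$ is open, a closed normal subgroup of $\Pi$ is open as soon as its
intersections with $\Delta$ and $\Gamma$ are open in these groups. By Lemma \ref{inertia}(c) and the
definition of $N_\ell$, the normal subgroup $\Pi'$ contains $I_v$ for every finite place $v$.

By (G3), each $G_\ell/N_\ell$ has an abelian normal subgroup of index at most $J(n)$. Let $A_\ell$ be
its preimage in $\Pi$, and put $A=\bigcap_{\ell>\ell_0}A_\ell\supset\Pi'$. Only finitely many groups
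$A_\ell\cap\Delta$ occur, because $\Delta$ is topologically finitely generated. The groups
$A_\ell\cap\Gamma$ correspond to extensions of $k_0$ of degree at most $J(n)$ that are unramified at
all finite places. By the Hermite--Minkowski theorem only finitely many of these occur. Hence $A$ is
open.

The group $A/\Pi'$ is abelian, so $\Pi'\cap\Delta$ is open in $\Delta$ by (A3). Moreover
$(A\cap\Gamma)/(\Pi'\cap\Gamma)$ is the Galois group of an abelian extension of a number field that
is unramified at all finite places. It is finite by class field theory, so $\Pi'\cap\Gamma$ is open
in $\Gamma$.\hfill$\Box$

\begin{prop}\label{upper}
There are finite Galois extensions $k/\Qq$ and $E/K$, with $k\subset E$, such that
$\sigma_\ell(\Gal(k_{\ab}^{(\ell)}E))\subset G_\ell^+$ for all $\ell>\ell_0$.
\end{prop}

{\em Proof.} For $\ell>\ell_0$ let $\chi_\ell:\Pi'\to N_\ell/G_\ell^+$ be induced by $\sigma_\ell$.
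Its target has order prime to $\ell$ and is abelian by Lemma \ref{inertia}(a). So all the $\chi_\ell$
are trivial on $\Delta'=\Delta\cap\ol{[\Pi',\Pi']}$. This group is normal in $\Pi$, and it is open in
$\Delta$ by Lemma \ref{open} and (A3).

Choose a totally imaginary finite Galois extension $k/\Qq$ containing $k_0$ such that the subgroup
$\Gamma'=\Gal(k)$ of $\Gamma$ lies in $\Pi'$. By Lemma \ref{inertia}(c), the restriction
$\chi_\ell|\Gamma'$ is unramified outside $\ell$. It therefore factors through
$\Gal(k_{\ab}^{(\ell)}/k)$.

The subgroup $\Delta'\Gamma'$ is open in $\Pi$. Choose a finite Galois extension $E/K$ such that
$\Gal(E)$ maps into it. Then $k\subset E$. An element of $\Gal(k_{\ab}^{(\ell)}E)$ maps to a product
$\delta\gamma$ with $\delta\in\Delta'$ and $\gamma\in\Gamma'$. Since $\delta$ acts trivially on
$\ol\Qq$, the element $\gamma$ fixes $k_{\ab}^{(\ell)}$. Hence
$\chi_\ell(\delta\gamma)=1$.\hfill$\Box$

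\section{Independence}\label{ISec}

We now enlarge $E$ so as to kill the small primes, and we check that this does not shrink $G_\ell^+$
for the large ones.

\begin{thm}\label{images}
There are finite Galois extensions $k/\Qq$ and $F/K$, with $k\subset F$, and a constant
$\ell_1\ge\ell_0$ such that every field $\Omega$ with
$k_{\ab}^\dagger F\subset\Omega\subset F_{\solv}$ satisfies
\[
\sigma_\ell(\Gal(\Omega))=
\begin{cases}1&\text{if }\ell\le\ell_1,\\ G_\ell^+&\text{if }\ell>\ell_1.\end{cases}
\]
\end{thm}

{\em Proof.} Take $k$ and $E$ from Proposition \ref{upper} and put $\ell_1=\max(\ell_0,[E:K])$. Let
$F$ be the compositum of $E$ and the fixed fields of $\ker\sigma_p$ for the primes $p\le\ell_1$. The
case $\ell\le\ell_1$ is then clear. Let $\ell>\ell_1$. Proposition \ref{upper} gives
$\sigma_\ell(\Gal(\Omega))\subset G_\ell^+$.

For the opposite inclusion, consider the normal subgroup $M=\sigma_\ell(\Gal(F))$ of $G_\ell$.
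Suppose that $G_\ell^+/(G_\ell^+\cap M)$ has a simple quotient $Q$. Then $Q$ is a section of
$G_\ell/M$, and hence of
\[
\Gal(F/K)\subset\Gal(E/K)\times\prod_{p\le\ell_1}\GL_n(\Ff_p).
\]
Being simple, $Q$ is a section of one of the factors. It is generated by elements of $\ell$-power
order, so $|Q|\ge\ell>[E:K]$, which excludes the first factor. Lemma \ref{inertia}(b) excludes the
others. Therefore $G_\ell^+\subset M$.

The group $M/\sigma_\ell(\Gal(F_{\solv}))$ is solvable, whereas $G_\ell^+$ is perfect by Lemma
\ref{inertia}(b). It follows that
$G_\ell^+\subset\sigma_\ell(\Gal(F_{\solv}))\subset\sigma_\ell(\Gal(\Omega))$.\hfill$\Box$

\begin{coro}\label{indep}
For $k$, $F$ and $\Omega$ as in Theorem \ref{images}, the families
$(\rho_\ell|\Gal(\Omega))_{\ell\in\Ll}$ and $(\orho_\ell|\Gal(\Omega))_{\ell\in\Ll}$ are group
theoretically independent.
\end{coro}

{\em Proof.} Let $Q$ be a finite simple quotient of $\rho_\ell(\Gal(\Omega))$ or of
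$\orho_\ell(\Gal(\Omega))$. We show that $Q$ determines $\ell$. By (\ref{prol}), the image of
$\Gal(\Omega)\cap\ker\sigma_\ell$ in $Q$ is a normal $\ell$-subgroup. So either $Q\cong\Zz/\ell$, or
$Q$ is a quotient of $\sigma_\ell(\Gal(\Omega))$. In the second case Theorem \ref{images} shows that
$\ell>\ell_1$ and that $Q$ is a quotient of $G_\ell^+$. By Lemma \ref{inertia}(b), $Q$ is then
non-abelian, and $\ell$ is the only prime $p$ for which $Q$ is a section of
$\GL_n(\Ff_p)$.\hfill$\Box$

Since $k\subset F$, the fields $k_{\ab}^\dagger F$ and $k_{\ab}F$ are abelian over $F$. Taking them
for $\Omega$ proves the Main Theorem. Every solvable Galois extension of $k_{\ab}^\dagger F$ lies in
$F_{\solv}$ as well, so we also recover the more general statement \cite[Corollary 3.2]{petersen}.

\subsection*{Acknowledgements}
The Main Theorem is Petersen's. From \cite{petersen} we also take the aim of Proposition \ref{upper},
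the use of a closed point of $S$, and the construction of $F$ in Theorem \ref{images}. The
commutativity of $\ul G(\Ff_\ell)/\ul G(\Ff_\ell)^+$ is well known; it is proved in another way in
\cite[Prop.\ 1.1]{petersen}. The subgroup $N_\ell$ and the argument for Lemma \ref{open} are due to
Serre over number fields (cf.\ \cite[\S\S4, 8]{serre}), and Gajda and Petersen \cite{gp} combined that
argument with the theorem of Katz and Lang. The idea of treating tame inertia as an algebraic torus
and adjoining it to the unipotent elements is also Serre's (cf.\ \cite{wintenberger}, \cite{hui}).

The construction of $\ul G$ in Lemma \ref{count} is the classical one (cf.\ \cite[Prop.\ 2.2]{borel}).
Bounding an index by counting the values of a product map goes back to Nori \cite{nori} and Gabber
(cf.\ the account in \cite[\S2]{breuillard}), and Hrushovski and Pillay \cite{hp} obtained general
results of this kind by model theory. Our count uses the polynomial method, as in \cite{dvir}. The
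eigenspace argument in Proposition \ref{groups} is the familiar source of lower bounds for degrees of
representations in non-defining characteristic (cf.\ \cite{ls}).

\end{document}
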